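# Concave Fisher Consistent Surrogate Losses for Optimal Dynamic Treatment Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous direct search learns all stages of a dynamic treatment regime (DTR) by maximizing one surrogate objective. Laha et al. (2024, 2025) suggested that no concave surrogate is Fisher consistent for this problem when there are two or more stages. We disprove this for every number of stages and treatments. A hinge loss with coupled margins is concave and Fisher consistent, and the regret never exceeds its surrogate regret. There is also a strictly concave, infinitely differentiable example, so the existing impossibility theorem is false as stated. We replace it by an impossibility theorem that needs no symmetry and holds for every link function and score dimension, and we show that its regularity and attainment hypotheses are needed. Finally, we give a necessary and sufficient condition for Fisher consistency of an arbitrary surrogate. Such a condition was previously available only for products of non-negative single-stage surrogates.

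**Keywords:** Dynamic treatment regimes, Fisher consistency, convex surrogates, hinge loss, regret bounds.

## 1. Introduction

A dynamic treatment regime assigns one of $k_t$ treatments at each stage $t=1,\dots,T$, using the patient's history up to that stage. Simultaneous direct search estimates all $T$ rules together by maximizing an inverse probability weighted estimate of the mean outcome (Zhao et al., 2015). That objective is discontinuous, so it is replaced by a surrogate. The surrogate is Fisher consistent if maximizing it in the population leads to an optimal regime. If it is also concave, estimation becomes a convex program.

For $T=1$, concave Fisher consistent surrogates are well understood (Zhang, 2004; Lee, Lin and Wahba, 2004; Tewari and Bartlett, 2007). For $T\ge2$, none has been known. Laha et al. (2024) showed that the usual bivariate hinge loss is inconsistent. They asked whether any concave surrogate is consistent, and suspected that none is.

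Laha et al. (2025) studied general $T$ and $k_t$ and stated two main results on consistency. Their Theorem 3.1 excludes smooth, strictly concave surrogates that are permutation equivariant and relative-margin-based (PERM). Their Theorems 4.1 and 4.2 give sufficient and necessary conditions for products of non-negative single-stage surrogates. We revisit both results.

### 1.1. Main contributions

**Concave losses.** Theorem 3.1 gives, for all $T$ and $k_t$, explicit concave PERM surrogates whose surrogate regret bounds the regret. With two stages, binary treatments and margins $u$ and $v$, one of them is
$$-(1-u)_+-(1+u/2-v)_+. \tag{1.1}$$
Theorem 3.2 gives strictly concave and strongly concave examples. Theorem 3.3 identifies the obstruction: if the surrogate objective attains its maximum when all treatments are equally good, then real analyticity, or a continuous nondegenerate Hessian, rules out consistency. For concave PERM surrogates and every $T\ge2$, $k_t\ge2$, we obtain the following.

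| Regularity of the template | Can be Fisher consistent? |
|---|---|
| Piecewise linear, or $C^\infty$ | Yes, with a linear regret bound |
| $C^\infty$ and strictly concave | Yes |
| Lipschitz gradient and strongly concave | Yes |
| $C^2$ with negative definite Hessian at $0$ | No |
| Real analytic | No |

**Necessary and sufficient conditions.** Theorem 4.1 characterizes Fisher consistency without separability, non-negativity, continuity or symmetry. The condition is a pointwise inequality that involves no data distribution. The theorem also shows that every Fisher consistent surrogate has a distribution-free regret bound.

**Organization.** Section 2 gives the setup. Section 3 treats concave surrogates and Section 4 treats general ones. Sections 5 and 6 discuss related work and limitations. The longer proofs are in the Supplement.

### 1.2. Notation

We write $[k]=\{1,\dots,k\}$, $r_+=\max(r,0)$ and $r_-=\max(-r,0)$. The $j$th unit vector is $e_j$, and $\mathbf 1$ is the vector of ones. For $x\in\mathbb R^k$, the centered vector is $\bar x=x-k^{-1}(\sum_jx_j)\mathbf 1$. We put $\mathcal A=\prod_{t}[k_t]$ and $a_{<t}=(a_1,\dots,a_{t-1})$. Throughout, $k_t\ge2$.

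## 2. Mathematical setup

We use the setting of Laha et al. (2025). A trajectory $(O_1,A_1,Y_1,\dots,O_T,A_T,Y_T)$ consists of Euclidean covariates $O_t$, treatments $A_t\in[k_t]$ and rewards $Y_t$. The history $H_t$ is the part preceding $A_t$, and $\pi_t(a\mid H_t)=\mathbb P(A_t=a\mid H_t)$.

Let $\mathcal P_+$ be the class of distributions that satisfy causal consistency and sequential ignorability, have propensities bounded away from zero, and have bounded non-negative rewards. Let $\mathcal P_0\subset\mathcal P_+$ be the subclass whose rewards are bounded away from zero. The value of a regime $d=(d_1,\dots,d_T)$ is
$$V(d)=\mathbb E\Big[W\prod_t1[A_t=d_t(H_t)]\Big],\qquad W=\frac{\sum_tY_t}{\prod_t\pi_t(A_t\mid H_t)},$$
and $V_*=\sup_dV(d)$.

Borel scores $f_t(H_t)\in\mathbb R^{k_t}$ define a regime through the link $\mathrm{pred}(x)=\max(\arg\max_jx_j)$, applied at each stage. We write $V(f)$ for its value. A *surrogate* is a Borel function $\psi:\prod_t\mathbb R^{k_t}\times\mathcal A\to\mathbb R$ that is bounded above. Put
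$$V^\psi(f)=\mathbb E\big[W\psi(f_1(H_1),\dots,f_T(H_T);A)\big],\qquad V^\psi_*=\sup_fV^\psi(f).$$

**Definition 2.1.** A surrogate is *Fisher consistent* on a class of distributions if, for each member of the class, $V^\psi(f_m)\to V^\psi_*$ implies $V(f_m)\to V_*$.

Boundedness above is necessary for consistency on $\mathcal P_+$. To see this, suppose $\psi(x^m;a)\to\infty$. Reward only the path $a$ and take a binary baseline covariate. Use the scores $x^m$ for one covariate value and a fixed wrong score for the other. The surrogate value then tends to infinity while the regret stays bounded away from zero.

A surrogate is *PERM* (Wang and Scott, 2023) if it is unchanged by adding a multiple of $\mathbf 1$ to any $x_t$, and by relabeling the treatments in $x_t$ and $a_t$ together. Equivalently, $\psi(x;a)$ is a function $\eta$ of the margins $x_{t,a_t}-x_{t,j}$, $j\ne a_t$, that is symmetric within each stage. The function $\eta$ is the *template*.

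In Theorems 3.3 and 4.1 we allow a *general link*. This means that $x_t$ lies in any Euclidean space and is sent to $[k_t]$ by any Borel map, still written $\mathrm{pred}$.

## 3. Concave surrogates

Our positive results come from moving score away from the predicted treatments and toward those of a competing regime. For $a,b,d\in\mathcal A$, define
$$I_t^b=1[a_{<t}=b_{<t}],\qquad \Delta_t=I^b_te_{b_t}-I^d_te_{d_t},\qquad\Delta=(\Delta_1,\dots,\Delta_T),$$
where $I^b_1=I^d_1=1$. The coordinates of $\Delta_t$ sum to $I^b_t-I^d_t$, and its coordinate $a_t$ equals $I^b_{t+1}-I^d_{t+1}$.

**Lemma 3.1.** *Let $s>0$ and $\epsilon\ge0$. Suppose that for all $x,a,b$, with $d=\mathrm{pred}(x)$,*
$$\psi(x+s\Delta;a)\ge\psi(x;a)+s\{1[a=b]-1[a=d]-\epsilon\}. \tag{3.1}$$
*Then*
$$V_*-V(f)\le s^{-1}\{V^\psi_*-V^\psi(f)\}+\epsilon\,\mathbb E[W]\quad\text{for all }\mathbb P\in\mathcal P_+\text{ and all }f. \tag{3.2}$$
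*If every $\epsilon>0$ admits such an $s$, then $\psi$ is Fisher consistent on $\mathcal P_+$.*

*Proof.* Fix a regime $d^\circ$. Take $a=A$, $b_t=d^\circ_t(H_t)$ and $d_t=\mathrm{pred}(f_t(H_t))$. Then $\Delta_t$ is a Borel function of $H_t$, so $f'=f+s\Delta$ is a score function. Multiplying (3.1) by $W$ and taking expectations gives
$$V^\psi_*\ge V^\psi(f')\ge V^\psi(f)+s\{V(d^\circ)-V(f)-\epsilon\,\mathbb E[W]\}.$$
Take the supremum over $d^\circ$. ∎

### 3.1. A coupled hinge loss

Set $m_0=0$ and define recursively
$$z_t=\bar x_t+\frac{m_{t-1}}{k_t}\mathbf 1,\qquad m_t=z_{t,a_t}. \tag{3.3}$$
For fixed $a$, these are linear functions of $x$, and $\sum_jz_{t,j}=m_{t-1}$.

Let $\varphi:\mathbb R\to[0,\infty)$ be convex, with $\varphi(z)-z$ constant on $[-1,\infty)$. The hinge function $(1+z)_+$ qualifies. So does the $C^\infty$ function obtained by convolving $(2+z)_+$ with a smooth density supported in $[-1,1]$. Define
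$$\psi_\varphi(x;a)=-\sum_{t=1}^T\sum_{j\ne a_t}\varphi(z_{t,j}). \tag{3.4}$$

**Theorem 3.1.** *For all $T$ and $k_1,\dots,k_T$, the surrogate $\psi_\varphi$ is concave, Lipschitz and PERM. It satisfies*
$$V_*-V(f)\le V^{\psi_\varphi}_*-V^{\psi_\varphi}(f)\quad\text{for all }\mathbb P\in\mathcal P_+\text{ and all }f. \tag{3.5}$$
*In particular, it is Fisher consistent on $\mathcal P_+$, and hence on $\mathcal P_0$.*

*Proof.* The function $\varphi$ is convex with slopes in $[0,1]$. The vectors $z_t$ are linear in the centered scores and equivariant under relabeling. This proves the first sentence.

Put $\ell(z)=\varphi(z)-z$, which is non-increasing and is constant on $[-1,\infty)$. Since $\sum_{j\ne a_t}z_{t,j}=m_{t-1}-m_t$, telescoping gives
$$\psi_\varphi(x;a)=m_T-\sum_t\sum_{j\ne a_t}\ell(z_{t,j}). \tag{3.6}$$

Let primes denote values at $x'=x+s\Delta$, where $d=\mathrm{pred}(x)$. Suppose $m'_{t-1}=m_{t-1}+s(I^b_t-I^d_t)$, as is true for $t=1$. Then $\sum_jx_{t,j}-m_{t-1}$ is unchanged, so $z'_t=z_t+s\Delta_t$. Reading off coordinate $a_t$ continues the induction. Thus $z'_t=z_t+s\Delta_t$ for every $t$, and
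$$m'_T-m_T=s\{1[a=b]-1[a=d]\}. \tag{3.7}$$

A coordinate $z_{t,j}$ can decrease only if $j=d_t$ and $a_{<t}=d_{<t}$. In that case $z_{t,j}$ is a positive combination of the numbers $\bar x_{r,d_r}\ge0$, $r\le t$. Hence $z_{t,j}\ge0$, and $z'_{t,j}\ge-1$ when $s\le1$. So no term $\ell(z_{t,j})$ increases.

By (3.6) and (3.7), inequality (3.1) holds with $\epsilon=0$ for every $s\in(0,1]$. Apply Lemma 3.1 with $s=1$. ∎

With the hinge function and scores that are linear in their parameters, maximizing the empirical version of $V^{\psi_\varphi}$ is a linear program. For $n$ patients it has $n\sum_t(k_t-1)$ slack variables.

**Example 1 (Two binary stages).** With $u=\bar x_{1,a_1}$ and $v=\bar x_{2,a_2}$, the hinge version of (3.4) is (1.1). Let $p_1,p_2$ be the conditional mean total rewards of the two second-stage treatments. For $|u|\le1$, maximizing over the second-stage score leaves
$$-(p_1+p_2)(1-u)-(2+u)\min(p_1,p_2).$$
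The slope in $u$ is $\max(p_1,p_2)$, which is the quantity that dynamic programming passes to the first stage.

### 3.2. Strictly concave losses

**Theorem 3.2.** *For all $T$ and $k_1,\dots,k_T$, each of the following classes contains a surrogate that is Fisher consistent on $\mathcal P_+$:*

1. *PERM surrogates whose template is $C^\infty$ and strictly concave;*
2. *PERM surrogates whose template is strongly concave and has a Lipschitz gradient;*
3. *permutation equivariant, real analytic surrogates whose Hessian is negative definite everywhere.*

*The third example also satisfies the linear bound (3.5).*

The proof is in Supplement S1.

Theorem 3.1 of Laha et al. (2025) asserts that, for $T=2$, a real-valued PERM surrogate that is bounded above and has a strictly concave $C^3$ template is not Fisher consistent on $\mathcal P_0$. Part 1 is a counterexample for every $k_1,k_2$. With $k_1=k_2=2$, it also contradicts Theorem 1 of Laha et al. (2024, arXiv version), provided a zero score is linked to one of the two treatments.

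The gap in the 2025 proof is in its Step 2b. There, strict concavity is taken to imply a nonsingular Hessian, and hence Lipschitz dependence of the maximizer on the rewards.

**Example 2 (The failing step).** Let $r=(u^2+v^2)^{1/2}$ and consider $v+\epsilon u(1+4r^3)-r^4$. By homogeneity, this function is $C^3$, and it is strictly concave for small $\epsilon>0$. At $u=0$, the optimal second-stage score $y$ solves $4y^3=(p_1-p_2)/(p_1+p_2)$, so it is not Lipschitz in $p$. At that score, the derivative of the objective in $u$ is $\epsilon(p_1+p_2)(1+4|y|^3)=2\epsilon\max(p_1,p_2)$. A degenerate Hessian thus lets a smooth loss reproduce the kink of the maximum.

### 3.3. An impossibility theorem

Let $\Xi$ be the finite-dimensional space of arrays $\xi$ that assign a stage-$t$ score $\xi_t(a_{<t})$ to each treatment history. Write $\xi[a]=(\xi_t(a_{<t}))_{t\le T}$ and
$$F(\xi)=\sum_{a\in\mathcal A}\psi(\xi[a];a).$$
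This is the surrogate value when there are no covariates and the total reward is always one. Let $\mathcal L\subset\Xi$ be the subspace of directions along which every summand of $F$ is translation invariant.

**Theorem 3.3.** *Let $T\ge2$, and let $\psi$ be a concave surrogate with a general link. Suppose that $F$ attains its maximum at some $\xi^0$, and that one of the following holds:*

*(a) each $\psi(\cdot;a)$ is $C^2$ near $\xi^0[a]$, and $\ker\nabla^2F(\xi^0)=\mathcal L$;*

*(b) each $\psi(\cdot;a)$ is real analytic.*

*Then $\psi$ is not Fisher consistent on $\mathcal P_0$.*

The proof, in Supplement S2, shows that consistency would force a directional derivative of the profiled objective to equal $\max_jp_j$. Each of (a) and (b) prevents that derivative from having a kink.

**Corollary 3.1.** *Let $T\ge2$. A concave PERM surrogate is not Fisher consistent on $\mathcal P_0$, under any link, if its template is real analytic, or is $C^2$ near $0$ with negative definite Hessian at $0$.*

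*Proof.* List the stage-$t$ margins in the cyclic order $j=a_t+1,\dots,a_t+k_t-1$ modulo $k_t$. Then $\psi(\xi[a];a)=\eta(M(\xi,a))$, where the margin vector $M(\xi,a)$ is linear in $\xi$ and averages to zero over $a$. Jensen's inequality gives $F(\xi)\le F(0)$. If $\nabla^2\eta(0)$ is negative definite, every $\zeta\in\ker\nabla^2F(0)$ has $M(\zeta,a)=0$ for all $a$, so it lies in $\mathcal L$. The reverse inclusion always holds. ∎

The corollary covers the exponential, cross-entropy and coherence losses considered by Laha et al. (2025). Theorem 3.2 shows that the hypotheses of Theorem 3.3 are needed. Nondegeneracy cannot be weakened to strict concavity, nor analyticity to $C^\infty$ (part 1). The $C^2$ condition cannot be weakened to a Lipschitz gradient, even under strong concavity (part 2). Attainment cannot be dropped (part 3).

## 4. Necessary and sufficient conditions for Fisher consistency

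Lemma 3.1 has a converse, once the shift $x+s\Delta$ is replaced by a general non-anticipating revision of the scores.

A *revision rule* proceeds through $t=1,\dots,T$. At stage $t$ it reads a score $x_t$ and a proposed treatment $b_t$. It then outputs a score $X'_t$, drawn from a finitely supported law that may depend on everything read or drawn so far. Only after that does it read $a_t$. No measurability is required.

**Condition N$(s,\epsilon)$.** There is a revision rule such that, for all $x$ and all $a,b\in\mathcal A$,
$$E\,\psi(X';a)\ge\psi(x;a)+s\{1[a=b]-1[a=\mathrm{pred}(x)]-\epsilon\}. \tag{4.1}$$
The expectation is over the rule's own draws.

**Theorem 4.1.** *For any surrogate with a general link, the following are equivalent:*

*(a) $\psi$ is Fisher consistent on $\mathcal P_+$;*

*(b) for every $\epsilon>0$, the regret bound (3.2) holds for some $s>0$;*

*(c) for every $\epsilon>0$, Condition N$(s,\epsilon)$ holds for some $s>0$.*

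*More precisely, for fixed $s>0$ and $\epsilon\ge0$, the bound (3.2) holds if and only if N$(s,\epsilon')$ holds for all $\epsilon'>\epsilon$. If $\psi$ is concave, the rule can be taken deterministic.*

The proof is in Supplement S3. The class $\mathcal P_+$ is the one used in the necessity theorem of Laha et al. (2025). The case $\epsilon=0$ characterizes linear regret bounds, including their best constant.

**Example 3 (Separable losses).** Let $\psi=\prod_t\phi_t(x_t;a_t)$. Suppose each $\phi_t(x_t;\cdot)$ is a probability vector with mass at least $1/k_t$ at $\mathrm{pred}(x_t)$, and every unit vector is a limit of such vectors. The normalized kernel-based surrogates of Laha et al. (2025) have these properties.

Then $\psi(x;a)$ is the probability that independent draws $J_t\sim\phi_t(x_t;\cdot)$ form the path $a$. Generate $J_t$ using a coin tossed in advance, where heads has probability $1/k_t$ and forces $J_t=\mathrm{pred}(x_t)$. If all $T$ coins show heads, replace each $J_t$ by $b_t$. Finally, output a score at which $\phi_t$ is close to $e_{J_t}$. This gives N$(s,\epsilon)$ for all $\epsilon>0$ with $s=1/\prod_tk_t$. The constant stated by Laha et al. (2025) for these surrogates is $2^{-\max_tk_t}/\prod_tk_t$.

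## 5. Comparison with related literature

**Single-stage losses.** For $T=1$, the hinge version of (3.4) is the loss of Lee, Lin and Wahba (2004). We replace its sum-zero constraint by $\sum_jz_{t,j}=z_{t-1,a_{t-1}}$. This is the flow constraint of the sequence form of a game (von Stengel, 1996), which suggested the construction.

Smooth convex single-stage losses with linear regret bounds are due to Cao et al. (2025); see also the linear-core losses of Mohri and Zhong (2026). The penalty in Supplement S1 was motivated by the infimal convolution of Cao et al. In one stage, smoothness and strong convexity only worsen the regret bound (Frongillo and Waggoner, 2021). Corollary 3.1 shows that with two stages a continuous nondegenerate Hessian destroys consistency.

**Sequential losses.** Wang, Trapeznikov and Saligrama (2015) use piecewise linear surrogates to train sensor trees by linear programming. Liu et al. (2026) obtain consistency for classifier cascades by weighting hinge losses with exit probabilities. Montreuil et al. (2026) show that a product surrogate for a two-step deferral problem is inconsistent. We know of no earlier jointly concave Fisher consistent surrogate for multi-stage DTRs.

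**Proof techniques.** Step 3 of Supplement S2 adapts the level-set arguments of Ramaswamy and Agarwal (2016) and Finocchiaro, Frongillo and Waggoner (2021). Theorem 4.1 is a randomization criterion in the style of Blackwell (1953) and Le Cam (1964), applied to losses instead of experiments. Its proof uses nested distributions (Pflug, 2009; Bartl, Beiglböck and Pammer, 2021). For $T=1$, the passage from consistency to a uniform bound is classical (Zhang, 2004).

## 6. Discussion

Fisher consistency does not force simultaneous direct search to be non-convex. Our results concern population objectives with unrestricted scores, and we do not study finite-sample rates or restricted policy classes. The improving score in Lemma 3.1 depends on earlier treatments and decisions, so a practical score class should be able to express that dependence. Condition N characterizes consistency on $\mathcal P_+$, and we claim only its sufficiency on $\mathcal P_0$. For separable surrogates, Conditions N1 and N2 of Laha et al. (2025) remain the more explicit test.

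# Supplementary Material

## S1. Proof of Theorem 3.2

### S1.1. A family of penalties

For $u\in\mathbb R$ and $x\in\mathbb R^k$, define
$$\lambda(u,x)=\max_{\emptyset\ne S\subset[k]}\Big\{\frac{\sum_{i\in S}x_i-|u|}{|S|}+2u_-\Big\},\qquad\Gamma_j(x)=\sum_i(x_i-x_j)_+.$$
For $u>0$, $\lambda$ is the usual threshold for projecting $x$ onto the simplex of mass $u$.

**Lemma S1.** *The function $\lambda$ is convex, piecewise linear and strictly decreasing in $u$. Moreover:*

*(i) $x_j-\lambda(u,x)\le u$. If $u\ge0$, then $\max_jx_j-\lambda(u,x)\ge u/k$.*

*(ii) $x_j-\lambda(u,x)$ has the sign of $u-\Gamma_j(x)$.*

*(iii) If $|u|\ne\Gamma_j(x)$ for all $j$, then $\lambda$ is linear near $(u,x)$.*

*(iv) For $s>0$, $\lambda(u+s,x+se_j)\le\lambda(u,x)$. If $x_j-\lambda(u,x)\ge s$, then also $\lambda(u-s,x-se_j)\le\lambda(u,x)$.*

*Proof.* The term indexed by $S$ has slope $1/|S|-2$ for $u<0$ and slope $-1/|S|$ for $u>0$. It is therefore convex, with slope at most $-1/|S|$ in $u$. This gives the opening assertion and the first half of (iv). The choice $S=\{j\}$ gives the first half of (i), and the second half is immediate.

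For $u\ge0$, the definition gives
$$\lambda(u,x)\le c\iff\sum_i(x_i-c)_+\le u. \tag{S1}$$
Take $c=x_j$, and use (i) when $u<0$. This shows that $x_j\ge\lambda(u,x)$ exactly when $u\ge\Gamma_j(x)$. Continuity and strict monotonicity give (ii).

In (iii) we have $u\ne0$, since $\min_j\Gamma_j=0$. Suppose $u>0$. By (ii), no $x_i$ equals $\lambda$. A maximizing set satisfies $\sum_{i\in S}(x_i-\lambda)=u$, so (S1) forces $S=\{i:x_i>\lambda\}$. The maximizing set is thus unique, which proves (iii) for $u>0$. For $u<0$, use $\lambda(u,x)=\lambda(-u,x)-2u$.

In the second half of (iv), part (i) gives $u\ge s$. Terms with $j\in S$ are unchanged. For $j\notin S$, comparison with $S\cup\{j\}$ gives
$$\sum_{i\in S}x_i-(u-s)\le(|S|+1)\lambda-x_j+s\le|S|\lambda,$$
where $\lambda=\lambda(u,x)$. ∎

For $\delta\ge0$, set $\mu_0=\delta$ and define
$$v_t=x_t-\lambda(\mu_{t-1},x_t)\mathbf 1,\qquad\mu_t=v_{t,a_t},\qquad R(\delta,x;a)=\sum_{t,j}(v_{t,j})_-.$$
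Let $\theta=\{(T+1)\prod_tk_t\}^{-1}$.

**Lemma S2.**

*(a) $R$ is non-negative, convex and piecewise linear in $(\delta,x)$, and PERM in $(x;a)$. There is a constant $C$ such that $R=0$ whenever $\delta\ge C\|x\|$.*

*(b) If $x_{t,d_t}\ge\max_jx_{t,j}-\theta\delta$ for all $t$ and $0<s\le\theta\delta$, then $R(\delta,x+s\Delta;a)\le R(\delta,x;a)$ for all $a,b$.*

*(c) For fixed $x$ and $a$, $R$ is linear near $(\delta,x)$ for all but finitely many $\delta$.*

*(d) If $R(\delta,\cdot;a)$ is affine on the segment $[x,x']$ for every $\delta>0$, then $\bar x_t=\bar x'_t$ for all $t$.*

*Proof.* (a) By induction, each $v_{t,j}$ is concave and piecewise linear in $(\delta,x)$, and strictly increasing in $\delta$. It is Lipschitz and equals $\delta/(k_1\cdots k_t)$ at $x=0$, which gives the constant $C$. The PERM property holds because $\lambda$ is symmetric in $x$ and $\lambda(u,x+c\mathbf 1)=\lambda(u,x)+c$.

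(b) If $I^d_t=1$, then Lemma S1(i) and induction give
$$v_{t,d_t}\ge\frac{\delta}{k_1\cdots k_t}-t\theta\delta\ge\theta\delta\ge s. \tag{S2}$$
Let primes denote values at $x+s\Delta$. Suppose $\mu'_{t-1}\ge\mu_{t-1}+s(I^b_t-I^d_t)$, as is true for $t=1$. Apply the second half of Lemma S1(iv) if $I^d_t=1$, then its first half if $I^b_t=1$, and then monotonicity in $u$. This yields $\lambda(\mu'_{t-1},x'_t)\le\lambda(\mu_{t-1},x_t)$. Hence $v'_t\ge v_t+s\Delta_t$, and coordinate $a_t$ continues the induction. By (S2), any coordinate that decreases stays non-negative. So $R$ does not increase.

(c) By Lemma S1(ii) and (iii), $R$ is locally linear unless $|\mu_{t-1}|=\Gamma_j(x_t)$ for some $t,j$. Each of these equations has at most two solutions $\delta$, because $\mu_{t-1}$ is strictly increasing.

(d) By Lemma S1(i), $v_{t,j}\le0$ at $\delta=0$. It is positive for large $\delta$, so it has a unique zero $\gamma_{tj}(x)\ge0$. Each convex summand $(v_{t,j})_-$ must be affine on the segment. If $\gamma_{tj}(x)<\delta<\gamma_{tj}(x')$, this summand vanishes near $x$ but not at $x'$, which is impossible. By symmetry, $\gamma_{tj}(x)=\gamma_{tj}(x')$.

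Suppose $\bar x_r=\bar x'_r$ for all $r<t$. Then $\mu_{t-1}$ is the same function of $\delta$ at $x$ and at $x'$. Evaluating it at $\gamma_{tj}$ and using Lemma S1(ii) gives $\Gamma_j(x_t)=\Gamma_j(x'_t)$ for all $j$. These numbers determine the centered vector: for $y_1\ge\dots\ge y_k$ we have $\Gamma_{j+1}(y)-\Gamma_j(y)=j(y_j-y_{j+1})$, so they determine both the order and the gaps. Induction on $t$ completes the proof. ∎

Since $R$ is Lipschitz, there is a constant $C_R$ such that, for all arguments and all $s>0$,
$$R(\delta,x+s\Delta;a)\le R(\delta,x;a)+C_Rs. \tag{S3}$$

### S1.2. Proof of part 1

Enumerate the positive rationals as $\delta_1,\delta_2,\dots$. Let $R_n(\cdot;a)$ be the convolution of $R(\delta_n,\cdot;a)$ with a smooth radial density supported in the ball of radius $\min(\theta\delta_n/2,1/n)$. Each $R_n$ is non-negative, convex, $C^\infty$ and PERM. It satisfies (S3), and each of its derivatives of positive order is bounded.

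Choose $0<c_n\le2^{-n}$ so that $c_nR_n(0;a)$ and all derivatives of $c_nR_n$ of orders $1,\dots,n$ are bounded by $2^{-n}$. With a $C^\infty$ choice of $\varphi$, put
$$\psi_1=\psi_\varphi-\sum_nc_nR_n.$$
This function is finite, non-positive, concave, $C^\infty$ and PERM.

If $\psi_1(\cdot;a)$ is affine on $[x,x']$, then so is every $R_n(\cdot;a)$. For each $\delta>0$, the function $R(\delta,\cdot;a)$ is a pointwise limit of a subsequence of the $R_n$, so it is also affine there. By Lemma S2(d), $x$ and $x'$ have the same margins. The template is therefore strictly concave.

Given $\epsilon>0$, choose $n_0$ with $C_R2^{-n_0}\le\epsilon$, and let $s=\min(1,\theta\delta_1,\dots,\theta\delta_{n_0})$. For $n\le n_0$, the path $d=\mathrm{pred}(x)$ satisfies the hypothesis of Lemma S2(b) at every point within $\theta\delta_n/2$ of $x$. Hence $R_n(x+s\Delta;a)\le R_n(x;a)$. The remaining terms of the series increase by at most $s\epsilon$ in total. Since $\psi_\varphi$ satisfies (3.1) with no error, $\psi_1$ satisfies (3.1), and Lemma 3.1 applies. ∎

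### S1.3. Proof of part 2

With $m_T$ as in (3.3), put
$$U(x;a)=\int_0^\infty R(\delta,x;a)\,d\delta,\qquad\psi_2=m_T-U.$$
By Lemma S2(a), $U$ is finite, convex and PERM. By Lemma S2(c) and dominated convergence, it is differentiable. Being convex, it is then $C^1$.

Next, $U$ is piecewise quadratic. Choose finitely many hyperplanes in $(\delta,x)$-space, including $\delta=0$, off which $R$ is locally linear. Those not parallel to the $\delta$-axis are graphs $\delta=l_i(x)$. Fixing the order of the $l_i(x)$ and the side of each remaining hyperplane divides $x$-space into finitely many polyhedral cells. On each cell, $U$ is a sum of integrals of linear functions between linear limits. Thus $\nabla U$ is continuous and piecewise linear, and hence Lipschitz.

If $U$ is affine on a segment, then so is each $R(\delta,\cdot;a)$, by convexity in $x$ and continuity in $\delta$. By Lemma S2(d), $U$ is strictly convex in the centered scores. Each of its finitely many Hessians is therefore positive definite on centered directions. Since $U$ is $C^1$, it is strongly convex in those directions. So the template of $\psi_2$ is strongly concave, and in particular bounded above.

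Finally, Lemma S2(b) applies with $d=\mathrm{pred}(x)$ whenever $\delta\ge s/\theta$. Using (S3) for smaller $\delta$ gives
$$U(x+s\Delta;a)-U(x;a)\le C_Rs^2/\theta.$$
Together with (3.7), this is (3.1) with $\epsilon=C_Rs/\theta$. Apply Lemma 3.1. ∎

### S1.4. Proof of part 3

For $\tau>0$, the function $h(z,\tau)=\tau\log(1+e^{z/\tau})$ is jointly convex. It satisfies $h_{zz}>0$, $h_\tau>0$ and $z_+\le h\le z_++\tau\log2$. Put
$$\psi_3(x;a)=-\sum_t\sum_{j\ne a_t}h(1+z_{t,j},e^{-r_t}),\qquad r_t=\sum_jx_{t,j}.$$
This function is non-positive, real analytic and permutation equivariant.

With $\tau=e^{-r}$, the second derivative of $h(z,e^{-r})$ in a direction $(\dot z,\dot r)$ is
$$(\dot z,-\tau\dot r)\,\nabla^2h\,(\dot z,-\tau\dot r)^\top+\tau h_\tau\dot r^2,$$
which is positive unless $(\dot z,\dot r)=0$. The linear map $x\mapsto((z_{t,j})_{j\ne a_t},r_t)_t$ is injective, by (3.3) and induction on $t$. So $\nabla^2\psi_3$ is negative definite.

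Let $\psi_h$ be the hinge version of (3.4). Then $\psi_3\le\psi_h$, and $\psi_3((\bar x_t+c\mathbf 1)_t;a)\to\psi_h(x;a)$ uniformly as $c\to\infty$. Therefore $V^{\psi_3}_*=V^{\psi_h}_*$ and $V^{\psi_3}(f)\le V^{\psi_h}(f)$. The bound (3.5) passes from $\psi_h$ to $\psi_3$. ∎

## S2. Proof of Theorem 3.3

We use the following stability fact. Let $\Theta(v,\omega)$ be concave in $v$ and jointly continuous near $(v^0,\omega^0)$, and let $v^0$ be the unique maximizer of $\Theta(\cdot,\omega^0)$. Then maximizers exist for $\omega$ near $\omega^0$, and they all tend to $v^0$ as $\omega\to\omega^0$. This follows by comparing the value at $v^0$ with the values on a small sphere around it.

**Step 1: removing the invariant directions.** Suppose $\xi^0+\zeta$ also maximizes $F$, so that $F$ is constant on the segment joining it to $\xi^0$. Under (a), $\zeta\in\ker\nabla^2F(\xi^0)=\mathcal L$. Under (b), $F$ is constant on the whole line. Each concave summand is then affine on that line, and hence constant, being bounded above. A finite concave function that is constant on a line is constant on every parallel line. So again $\zeta\in\mathcal L$.

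Write $\xi=(u,(y_\alpha)_\alpha)$. Here $u$ collects the scores before stage $T$, and $y_\alpha$ is the last score after the treatment history $\alpha=a_{<T}$. Let $\mathcal L_0$ be the projection of $\mathcal L$ on the $u$-coordinate. Let $\mathcal L_\alpha$ consist of those $y$ for which the array with $y$ in slot $\alpha$ and zero elsewhere lies in $\mathcal L$.

An element of $\mathcal L$ with $u=0$ has every $y_\alpha\in\mathcal L_\alpha$, because each summand of $F$ involves only one $\alpha$. Hence $\Xi'=\mathcal L_0^\perp\times\prod_\alpha\mathcal L_\alpha^\perp$ is a complement of $\mathcal L$. We may assume $\xi^0=(u^0,(y^0_\alpha))\in\Xi'$. It is the unique maximizer of $F$ on $\Xi'$, and under (a) the Hessian there is negative definite on $\Xi'$.

**Step 2: a family of distributions.** For $|o|<1$, let $p(o)=\mathbf 1+o(e_1-e_2)\in\mathbb R^{k_T}$, so that $\max_jp_j(o)=1+|o|$. Put
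$$\Phi_\alpha(u,y,o)=\sum_jp_j(o)\,\psi(u[\alpha],y;\alpha,j).$$
Fix $\rho\in(0,1)$ and a positive continuous function $w(\alpha,o)$, $|o|\le\rho$. Let the treatments be independent and uniform. Let $O_T$ be uniform on $[-\rho,\rho]$ and independent of them, and let the other covariates be constant. Let the total reward be $w(A_{<T},O_T)\,p_{A_T}(O_T)$, with $Y_1,\dots,Y_{T-1}$ small positive constants. This distribution lies in $\mathcal P_0$, and
$$V^\psi(f)=\frac1{2\rho}\sum_\alpha\int_{-\rho}^\rho w(\alpha,o)\,\Phi_\alpha(u,y_\alpha(o),o)\,do\qquad\text{for }f=(u,y_\alpha(\cdot)).$$
Any $f$ can be shifted, without changing $V^\psi$, so that $u\in\mathcal L_0^\perp$ and $y_\alpha(o)\in\mathcal L_\alpha^\perp$. From now on we restrict the variables to these subspaces.

By the stability fact, the maximizers of $\Phi_\alpha(u,\cdot,o)$ exist and are near $y^0_\alpha$ when $(u,o)$ is near $(u^0,0)$. So $G_\alpha=\sup_y\Phi_\alpha$ is continuous near $(u^0,0)$. It is also concave in $u$. Applying the fact again to $\sum_\alpha\int_{-1}^1G_\alpha(u,\rho r)\,dr$ gives maximizers $u^\rho\to u^0$ as $\rho\to0$.

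Fix a small $\rho$. For $|o|\le\rho$, the maximizer $y_\alpha(o)$ of $\Phi_\alpha(u^\rho,\cdot,o)$ is unique. Under (a), this is because the Hessian in $y$ is negative definite there. Under (b), a segment of maximizers would extend to a line, whereas the set of maximizers is bounded. By stability, $y_\alpha$ is continuous.

The score $f^\rho=(u^\rho,y_\alpha(\cdot))$ maximizes $V^\psi$ when $w\equiv1$. Hence the continuous function $g(\alpha,o)=\nabla_u\Phi_\alpha(u^\rho,y_\alpha(o),o)$ satisfies $\sum_\alpha\int g\,do=0$.

**Step 3: consistency forces a kink.** Since $\nabla_y\Phi_\alpha$ vanishes at $(u^\rho,y_\alpha(o),o)$, concavity gives
$$\Phi_\alpha(u,y,o)\le\Phi_\alpha(u^\rho,y_\alpha(o),o)+g(\alpha,o)^\top(u-u^\rho).$$
So $f^\rho$ maximizes $V^\psi$ for every $w$ with $\sum_\alpha\int wg\,do=0$.

Let $\alpha^*$ be the treatment history selected by $u^\rho$, and pick $\beta\ne\alpha^*$. Put
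$$q(\alpha,o)=(1[\alpha=\alpha^*]-1[\alpha=\beta])(1+|o|).$$
Suppose $\psi$ is Fisher consistent. Then $f^\rho$ yields an optimal regime for each such $w$. In particular, $\alpha^*$ is at least as good as $\beta$, so $\sum_\alpha\int wq\,do\ge0$.

Let $\tilde q$ be the residual of $q$ after $L^2$-projection on the span of the coordinates of $g$. For small $\epsilon>0$, the weight $w=1-\epsilon\tilde q$ is positive, continuous and orthogonal to those coordinates. Since $\sum_\alpha\int q\,do=0$, we get $-\epsilon\|\tilde q\|_2^2\ge0$. Thus $\tilde q=0$, and there is a vector $c$ with
$$c^\top\nabla_u\Phi_{\alpha^*}(u^\rho,y_{\alpha^*}(o),o)=1+|o|\qquad(|o|\le\rho). \tag{S4}$$

**Step 4: the contradiction.** We drop the subscript $\alpha^*$. Under (a), the implicit function theorem makes $y(o)$ continuously differentiable. This contradicts (S4) at $o=0$.

Under (b), we use the curve selection lemma (Łojasiewicz, 1965). It states that if a point $z^0$ lies in the closure of a semianalytic set $Z$, then there is a real analytic curve $\gamma$, defined near $0$, with $\gamma(0)=z^0$ and $\gamma(r)\in Z$ for small $r>0$. Apply it to
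$$Z=\{(y,o):0<o<\rho,\ \nabla_y\Phi(u^\rho,y,o)=0\},\qquad z^0=(y(0),0).$$
After an analytic change of parameter, the curve has the form $(\gamma(r),r^m)$ with $m\ge1$. The identity $\nabla_y\Phi(u^\rho,\gamma(r),r^m)=0$ extends analytically to small negative $r$. By concavity and uniqueness of the maximizer, $y(r^m)=\gamma(r)$ near $0$.

Take the least $m$ for which $y(r^m)$ is analytic near $0$. If $m$ were even, then $y(r^m)=\tilde\gamma(r^2)$ with $\tilde\gamma$ analytic. The same continuation argument would give $y(r^{m/2})=\tilde\gamma(r)$ near $0$, contradicting minimality. So $m$ is odd. But (S4) then makes $1+|r|^m$ analytic at $0$, which is false. ∎

## S3. Proof of Theorem 4.1

### S3.1. Optimal values on a compact space

Let $S_{T+1}$ be a single point. Let $S_t$ be the space of probability measures on $[k_t]\times S_{t+1}$, with the weak topology. Each $S_t$ is compact and metrizable.

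A *payoff* for stages $t,\dots,T$ is a real function $c(y_t,\dots,y_T;a_t,\dots,a_T)$ that is bounded above, where each action $y_r$ ranges over an arbitrary nonempty set. Fixing $y_t=y$ and $a_t=a$ gives a payoff $c_{y,a}$ for the later stages. Define $c^*=c$ when no stage remains, and otherwise
$$c^*(\sigma)=\sup_y\int c^*_{y,a}(r)\,\sigma(da,dr),\qquad\sigma\in S_t.$$

**Lemma S3.** *For every payoff, $c^*$ is well defined and continuous.*

*Proof.* We may assume $c\le0$. Let $\mathcal G_t$ be the set of all functions $-c^*$ on $S_t$ arising from such payoffs. It is closed under multiplication by non-negative scalars. Call a function $u$ on $[k_t]\times S_{t+1}$ *admissible* if every $u(a,\cdot)$ lies in $\mathcal G_{t+1}$. Each $g\in\mathcal G_t$ is an infimum of maps $\sigma\mapsto\int u\,d\sigma$ with $u$ admissible. By induction, $g$ is bounded, non-negative and upper semicontinuous.

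We prove two further claims by backward induction. Both are trivial for $t=T+1$, and the second gives lower semicontinuity.

(i) There are a finite Borel partition of $S_t$ and a Borel function $\kappa_t:S_t\to(0,1]$ such that $g(\sigma)\ge\kappa_t(\sigma)g(\sigma')$ for all $g\in\mathcal G_t$ and all $\sigma,\sigma'$ in the same cell.

(ii) If $\sigma_n\to\sigma$, $g_n\in\mathcal G_t$ and $\sup_ng_n(\sigma)<\infty$, then $(g_n(\sigma)-g_n(\sigma_n))_+\to0$.

For (i), let $B$ range over the sets $\{a\}\times C$, where $C$ is a cell of $S_{t+1}$. Put two measures in the same cell if they give positive mass to the same sets $B$. Define
$$\kappa_t(\sigma)=\min_{\sigma(B)>0}\int_B\kappa_{t+1}\,d\sigma,\qquad M_\sigma(u)=\max_{\sigma(B)>0}\,\sup_Bu.$$
For admissible $u$, the induction hypothesis gives
$$\kappa_t(\sigma)M_\sigma(u)\le\int u\,d\sigma\le M_\sigma(u). \tag{S5}$$
Since $M_\sigma(u)$ depends on $\sigma$ only through its cell, taking infima proves (i).

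For (ii), choose admissible $u_n$ with $\int u_n\,d\sigma_n\le g_n(\sigma_n)+1/n$ and $\int u_n\,d\sigma\ge g_n(\sigma)$. Scale $u_n$ down so that the last inequality is an equality. By Skorokhod's representation, take $Z_n\sim\sigma_n$ and $Z\sim\sigma$ with $Z_n\to Z$ almost surely. By (S5), the variables $u_n(Z)$ are almost surely bounded by one constant. The induction hypothesis gives $(u_n(Z)-u_n(Z_n))_+\to0$ almost surely. Bounded convergence now yields
$$g_n(\sigma)-g_n(\sigma_n)\le E(u_n(Z)-u_n(Z_n))_++1/n\to0.\qquad∎$$

**Lemma S4.** *For each $\mathbb P\in\mathcal P_+$ there is a Borel map $\sigma_1$ into $S_1$ such that every Borel payoff satisfies*
$$\sup_f\mathbb E[Wc(f;A)]=\mathbb E[Wc^*(\sigma_1(H_1))]. \tag{S6}$$
*The supremum is over Borel actions $f_t(H_t)$. Conversely, for each $\sigma\in S_1$ there is $\mathbb P_\sigma\in\mathcal P_+$ with $\mathbb E[W]=1$ for which the right side of (S6) is $c^*(\sigma)$ for every $c$.*

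*Proof.* The case $\mathbb E[W]=0$ is trivial. Otherwise, let $d\nu=W\,d\mathbb P/\mathbb E[W]$ and fix regular conditional distributions under $\nu$. Let $\sigma_{T+1}$ be constant. Define $\sigma_t(h_t)\in S_t$ recursively as the conditional law of $(A_t,\sigma_{t+1}(H_{t+1}))$ given $H_t=h_t$.

Backward induction shows that the conditional mean of $c(f;A)$ given $H_t=h_t$ is at most $c^*_{y_{<t},a_{<t}}(\sigma_t(h_t))$. Here $y_{<t}$ are the actions already taken by $f$. This proves "$\le$" in (S6).

For "$\ge$", fix $\tau>0$ and the past $(y_{<t},a_{<t})$. By Lemma S3 and compactness, finitely many actions $y_t$ suffice to come within $\tau$ of the defining supremum at every $\sigma\in S_t$. Choose the first such action at $\sigma_t(H_t)$. Doing this for $t=1,\dots,T$ gives a finite-valued Borel $f$ whose payoff is within $T\tau\,\mathbb E[W]$ of the right side.

Given $\sigma$, let $\Sigma_1=\sigma$ and randomize each $A_t$ uniformly. Draw $\Sigma_{t+1}$ from the law $\Sigma_t$ conditioned on its first coordinate being $A_t$, using a fixed point if that event is null. Let $O_t$ encode $\Sigma_t$ through a Borel embedding in $\mathbb R$. Set $Y_t=0$ for $t<T$ and $Y_T=\prod_t\Sigma_t(\{A_t\}\times S_{t+1})$. Then $W\,d\mathbb P$ is a probability measure under which $(A_t,\Sigma_{t+1})$ has conditional law $\Sigma_t$ given $H_t$. Hence $\sigma_t(H_t)=\Sigma_t$ almost surely under it. ∎

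### S3.2. A randomization criterion

Let $c(y;a)$ and $e(x;a)$ be payoffs. As in Section 4, a *rule* reads $y_t$, outputs a finitely randomized action $X_t$, and then reads $a_t$.

**Lemma S5.** *We have $e^*\ge c^*$ on $S_1$ if and only if, for every $\tau>0$, some rule satisfies $E\,e(X;a)\ge c(y;a)-\tau$ for all $y,a$.*

*Proof.* We use induction on the number of stages, the case of no stages being trivial. Given first actions $x^1,\dots,x^n$ with probabilities $\lambda_i$, and a first treatment $a_1$, define a payoff for the later stages by
$$\tilde e_{a_1}=\sum_i\lambda_i\,e_{x^i,a_1}.$$
Its actions are $n$-tuples, with the $i$th coordinate entering the $i$th summand. The suprema separate across coordinates, so $\tilde e^*_{a_1}=\sum_i\lambda_ie^*_{x^i,a_1}$.

For the "if" part, it suffices to show that a rule with $E\,e(X;a)\ge c(y;a)$ forces $e^*\ge c^*$, since we may replace $c$ by $c-\tau$. Fix $y_1$, and let $(\lambda_i,x^i)$ be the rule's first draw. Running its $n$ continuations independently gives a rule comparing $\tilde e_{a_1}$ with $c_{y_1,a_1}$. By induction, $\sum_i\lambda_ie^*_{x^i,a_1}\ge c^*_{y_1,a_1}$. Integrate against $\sigma$ and take the supremum over $y_1$.

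For the "only if" part, fix $y_1$ and put $u_x(a,r)=e^*_{x,a}(r)-c^*_{y_1,a}(r)$. These functions are continuous on the compact space $[k_1]\times S_2$, and $\sup_x\int u_x\,d\sigma\ge0$ for every $\sigma\in S_1$. Their convex hull must meet the open convex set $\{u:u>-\tau/2\}$. Otherwise, the Hahn–Banach and Riesz theorems would give $\sigma\in S_1$ with $\int u_x\,d\sigma\le-\tau/2$ for all $x$.

So there are $(\lambda_i,x^i)$ with $\tilde e^*_{a_1}\ge(c_{y_1,a_1}-\tau/2)^*$ for every $a_1$. By induction, there is a rule for this pair of payoffs with tolerance $\tau/2$. Draw $i$ with probability $\lambda_i$, output $x^i$, and read $a_1$. Then run that rule and output the $i$th coordinate of each of its actions. ∎

### S3.3. Completion of the proof

Take $y_t=(x_t,b_t)$, and let $c(x,b;a)$ be the right side of (4.1). For scores $f$ and a regime $d$,
$$\mathbb E[Wc(f,d;A)]=V^\psi(f)+s\{V(d)-V(f)-\epsilon\,\mathbb E[W]\}.$$
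By Lemma S4, the bound (3.2) is equivalent to $c^*\le\psi^*$. By Lemma S5, this is equivalent to N$(s,\epsilon')$ for all $\epsilon'>\epsilon$. This proves the quantitative statement and (b)⇔(c).

If $\psi$ is concave, replace $X'_t$ by its mean. The mean depends only on the inputs read so far, and Jensen's inequality preserves (4.1).

The implication (b)⇒(a) is immediate. To prove (a)⇒(b), put
$$\psi_s(x;a)=\psi(x;a)-s1[a=\mathrm{pred}(x)],\qquad\iota(b;a)=1[a=b],\qquad D_s=\frac{\psi^*-\psi_s^*}{s}.$$
Then $c^*=\psi_s^*+s\iota^*-s\epsilon$. So we need an $s$ with $D_s\ge\iota^*-\epsilon$ on all of $S_1$.

Each $D_s$ is continuous, by Lemma S3. By Lemma S4, $s\mapsto\psi^*_s(\sigma)$ is a supremum of affine functions. Hence $D_s(\sigma)$ is non-decreasing as $s\downarrow0$.

Fix $\sigma$ and work under $\mathbb P_\sigma$. Choose $f_s$ with $V^\psi(f_s)-sV(f_s)\ge\psi_s^*(\sigma)-s^2$. Since $\psi_s^*\ge\psi^*-s$, we have $V^\psi(f_s)\to V^\psi_*$ as $s\downarrow0$. Fisher consistency gives $V(f_s)\to V_*=\iota^*(\sigma)$. Also,
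$$D_s(\sigma)\ge\frac{V^\psi(f_s)-\psi_s^*(\sigma)}{s}\ge V(f_s)-s.$$
The open sets $\{D_s>\iota^*-\epsilon\}$ therefore increase to $S_1$ as $s\downarrow0$. By compactness, one of them is all of $S_1$. ∎
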